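\documentclass[11pt]{article}
\pdfoutput=1
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand\beq{\begin{equation}}
\newcommand\eeq{\end{equation}}
\newcommand\R{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newtheorem{theorem}{Theorem}

\title{Classification and Dynamics of Theories with Spacetime Subsystem Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Field theories invariant under position dependent time translations conserve energy point by point, along lines, or in its multipole moments. So far they have been constructed example by example. In this work we classify them for any number of scalars, in any dimension and to all orders in derivatives, wherever one scalar can serve as a clock. The list includes Wess-Zumino terms, which allow a single first order scalar to propagate. We then reduce the original two scalar model exactly to a minimal hypersurface problem. For vanishing potential, its initial value problem is ill-posed with the original sign of the coupling. With the opposite sign we solve it in one spatial dimension at constant energy density, and prove that its clock solutions are nonlinearly stable in three or more. We also give an interacting lattice version with exact symmetry.}

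\begin{document}
\maketitle

\section{Introduction}

The basic example of a field theory with a spacetime subsystem symmetry is due to Baig, Distler, Karch, Raz and Sun \cite{Baig}. It consists of two real scalars in $d+1$ dimensions with
\beq
\label{eq:model}
\cL=\tfrac12\dot\phi_1^2+\tfrac12\dot\phi_2^2+\tfrac g2\,\chi_i\chi_i-V(\phi_1,\phi_2),
\qquad
\chi_i=\dot\phi_1\partial_i\phi_2-\dot\phi_2\partial_i\phi_1 ,
\eeq
and $g=1$. The action is invariant under
\beq
\label{eq:sym}
t\rightarrow t+c(x)
\eeq
for every function $c$, and so the energy density is conserved at each point. The same work gives models in which $c$ is restricted to $c_x(x)+c_y(y)$ or to linear functions. It asks for the most general action with these symmetries, for lattice versions, and whether the models are related to integrable systems.

Since then \eqref{eq:model} has been obtained as a Carrollian limit \cite{Kasikci}, and further examples have been built with more fields \cite{Ecker} or more derivatives \cite{Tadros}. Ecker, Grumiller, Henneaux and Salgado-Rebolledo \cite{Ecker} showed that linearized fluctuations around $\phi_1=t$ propagate if $g<0$, and posed the problem of finding nonperturbative solutions with positive energy density. Bruce \cite{Bruce} gave a no-go theorem for propagation in first order theories of a single scalar. The lack of a lattice regulator which respects \eqref{eq:sym} was identified in \cite{Cotler} as an obstacle to quantization.

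In this work we replace the examples by a classification, and the linearized analysis by a nonlinear one. Our tool is to exchange the roles of $t$ and $\phi_1$. This turns every symmetry of the form \eqref{eq:sym} into an internal subsystem symmetry of the kind studied by Seiberg and Shao \cite{SS}.\footnote{Using a scalar as the time coordinate is an old idea in gravity, see for example \cite{BK}. In the present context the background $\phi_1=t$ was introduced in \cite{Baig}. The relation between Wess-Zumino terms and cohomology, and the descent argument we use, are also standard \cite{DW,AP,TV,Poh}, and were applied to Galileons in \cite{Goon}. We include a proof because our groups are infinite dimensional.} For unrestricted $c$ we find that the most general Lagrangian for $N$ scalars, in the region $\dot\phi_1>0$ and up to total derivatives, is
\beq
\label{eq:main}
\cL=f\big(\phi_1,\;D^J\dot\phi_1,\;D^J\phi_2,\dots,D^J\phi_N\big)+\tfrac12K(D_1,\dots,D_d)\,t ,
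\eeq
where
\beq
\label{eq:D}
D_0=\frac{1}{\dot\phi_1}\,\partial_t,\qquad D_i=\partial_i-\frac{\partial_i\phi_1}{\dot\phi_1}\,\partial_t .
\eeq
Here $D^J$ runs over products of the $D_\mu$, including the empty one, $f$ is arbitrary, and $K$ is an odd polynomial with constant coefficients. The second term is a Wess-Zumino term.

In section 2 we prove the classification, for the full symmetry and its reduced versions at once. We then work out the charges and the nonlinear dynamics of \eqref{eq:model}. In section 3 we evaluate the classification for the two reduced symmetries of \cite{Baig} and treat the lattice. Section 4 lists what remains open. Our analysis is classical throughout.

\section{Field theories with locally conserved energy}

\subsection{Clock Field}

We consider real fields $\phi_A$, $A=1,\dots,N$, which transform as scalars. A Lagrangian is a smooth function of $t$, $x$, the fields and finitely many of their derivatives, defined for $\dot\phi_1>0$. We call two Lagrangians equivalent, and write $\cL\simeq\cL'$, if they have the same Euler-Lagrange expressions, that is, if they differ by a total derivative.

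To treat all symmetries together, let $I$ be a proper homogeneous ideal in $R=\R[k_1,\dots,k_d]$. We allow in \eqref{eq:sym} all smooth $c$ with
\beq
\label{eq:ideal}
P(\partial)\,c=0\qquad\text{for all }P\in I .
\eeq
The full symmetry is $I=0$. The shifts $c_x(x)+c_y(y)$ correspond to $I=(k_xk_y)$, and linear shifts to $I=(k_ik_j)$. A theory is \emph{symmetric} if these shifts and spatial translations take $\cL$ to an equivalent Lagrangian. The Lagrangian is \emph{strictly invariant} if it transforms as a scalar.

Since $\dot\phi_1>0$ we can use $\tau=\phi_1$ as the time coordinate. The new fields are defined by
\beq
t=T(\tau,x),\qquad \phi_b=\psi_b(\tau,x),\qquad b=2,\dots,N .
\eeq
Derivatives with respect to $\sigma^\mu=(\tau,x^i)$ are the commuting operators \eqref{eq:D}, and
\beq
u\equiv\partial_\tau T=\frac1{\dot\phi_1},\qquad \partial_iT=-\frac{\partial_i\phi_1}{\dot\phi_1},\qquad
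\cL\,dt\,d^dx=\Lambda\,d\tau\,d^dx,\quad \Lambda=u\cL .
\eeq
Derivatives of $T$, $u$ and $\psi_b$ will always refer to the coordinates $\sigma^\mu$. This is a point transformation. It is invertible at every order in derivatives and preserves equivalence of Lagrangians. The symmetry now reads
\beq
T\rightarrow T+c(x),
\eeq
with $\tau$, $x$ and $\psi_b$ inert. For example, \eqref{eq:model} becomes, with $\psi=\psi_2$,
\beq
\label{eq:modelclock}
\Lambda=\frac{1+(\partial_\tau\psi)^2+g\,|\nabla\psi|^2}{2u}-u\,V(\tau,\psi).
\eeq

The invariants are now easy to list. Let $M=R/I$ and identify $M$ with a graded complement of $I$ in $R$. For $m\in M$ put $z_m=m(\partial)T$. Choosing homogeneous bases of $M$ and $I$, we can use as coordinates on the space of fields and derivatives the $x^i$, the $z_m$, and
\beq
\label{eq:y}
y=\big(\tau,\ \partial^Ju,\ \partial^J\psi_b,\ P(\partial)T\ \text{ with }P\in I\big).
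\eeq
The $y$ are invariant, while $z_m$ shifts by $m(\partial)c$. The pairing $(P,c)\mapsto P(\partial)c$ between homogeneous polynomials of equal degree is nondegenerate. Because $I$ is an ideal, a homogeneous $c$ obeys \eqref{eq:ideal} exactly when it pairs to zero with the elements of $I$ of its own degree. So at any given point, any finite set of the $z_m$ can be shifted at will. It follows that the invariant local functions are precisely the smooth functions of finitely many $y$. We call this algebra $\cA$.

Strictly invariant Lagrangians are thus those with $\Lambda\in\cA$. Symmetric theories are those whose Euler-Lagrange expressions lie in $\cA$.

\subsection{Action}

It remains to find the symmetric theories which have no strictly invariant Lagrangian. They are built from the one-forms
\beq
\rho_m=dz_m-z_{k_im}\,dx^i,\qquad d\rho_m=dx^i\wedge\rho_{k_im},
\eeq
where the product $k_im$ is taken in $M$. These forms are invariant by \eqref{eq:ideal}. Let $C$ be the complex of forms in $dx^i$ and $\rho_m$ with constant coefficients.

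For an $R$-module $U$, write $H_j(U)$ for the cohomology of $\wedge(dx)\otimes U$, with differential $dx^i\wedge k_i$, at $d-j$ factors of $dx$. This is the Koszul homology $\mathrm{Tor}^R_j(\R,U)$. It vanishes for $j>0$ when $U$ is a direct summand of a free module. The part of $C$ with $n$ factors of $\rho$ is this complex for $U=\wedge^nM$, on which $k_i$ acts by the Leibniz rule.

Let $Z=\sum z_m\,\partial/\partial z_m$. If $\omega\in C$ is a closed $(d+2)$-form with $n$ factors of $\rho$, then $n\geq2$ and Cartan's formula gives $\omega=d(\iota_Z\omega/n)$. We define a Lagrangian $W_\omega$ by pulling back to a field configuration,
\beq
\label{eq:W}
W_\omega\,d\tau\wedge d^dx=\text{pullback of }\ \tfrac1n\,\iota_Z\omega ,
\eeq
and extend the definition linearly in $\omega$.

\begin{theorem}
\label{thm:class}
A theory is symmetric if and only if $\Lambda\simeq F+W_\omega$ with $F\in\cA$ and $\omega\in C$ a closed $(d+2)$-form. The term $W_\omega$ is equivalent to a strictly invariant Lagrangian if and only if $\omega$ is exact in $C$. The space of Wess-Zumino terms is therefore, for every $N$,
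\beq
\label{eq:tor}
H^{d+2}(C)=\bigoplus_{n=2}^{d+2}H_{n-2}\big(\wedge^nM\big).
\eeq
\end{theorem}

We show this in three steps.

\paragraph{Invariant forms.} The forms $dy$, $dx^i$ and $\rho_m$ are an invariant coframe. The complex of invariant forms is hence the tensor product of $C$ with the de Rham complex in the variables $y$. These range over the convex set $u>0$. By the Poincar\'e lemma, the inclusion of $C$ into the invariant forms is an isomorphism on cohomology.

\paragraph{Invariant integration by parts.} Write $\Phi^A=(T,\psi_b)$. A second invariant coframe consists of the $d\sigma^\mu$ and the contact forms
\beq
\theta^A_J=d(\partial^J\Phi^A)-\partial_\mu\partial^J\Phi^A\,d\sigma^\mu .
\eeq
A form has type $(p,s)$ if it has $p$ factors of $d\sigma$ and $s$ factors of $\theta$. As usual $d=d_H+d_V$, where $d_H=d\sigma^\mu\wedge\partial_\mu$ raises $p$ and $d_V$ raises $s$. Here $\partial_\mu$ is the total derivative, with $\partial_\mu\theta^A_J=\theta^A_{J+\mu}$. We need the following fact.
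\begin{quote}
$(*)$ Let $s\geq1$. An invariant form of type $(p,s)$ which is $d_H$-closed (for $p\leq d$) or $d_H$-exact (for $p=d+1$) is $d_H$ of an invariant form. For $p=0$ this means that it vanishes.
\end{quote}
To see this let $S=\R[\partial_\mu]$ and let $\Theta$ be the real span of the $\theta^A_J$. The invariant forms with given $s$ make up the Koszul complex of the $S$-module $\wedge^s\Theta\otimes\cA$. For any $S$-module $U$ and $\xi\in U$,
\beq
\partial^J(\theta^A\otimes\xi)=\theta^A_J\otimes\xi+\text{terms with fewer derivatives on }\theta .
\eeq
So $\Theta\otimes U$ is freely generated over $S$ by the vector space $\R^N\otimes U$. Its Koszul complex is exact below the top degree, and its top cohomology is $\R^N\otimes U$. In particular an inclusion $U\subset U'$ is injective on top cohomology. Take $U=\wedge^{s-1}\Theta\otimes\cA$, and define $U'$ by replacing $\cA$ with all local functions. Since $\wedge^s\Theta$ is a direct summand of the $S$-module $\Theta\otimes\wedge^{s-1}\Theta$, this proves $(*)$.

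The case $s=1$ of this argument also shows that the $(d+1,1)$ part of any $(d+2)$-form $\omega$ equals, modulo $d_H$, a unique expression
\beq
\mathrm{src}(\omega)=\mathcal E_A\,\theta^A\wedge d\tau\wedge d^dx ,
\eeq
and that $\mathcal E_A\in\cA$ if $\omega$ is invariant. If $\omega=d\beta$, then by the first variation formula the $\mathcal E_A$ are the Euler-Lagrange expressions of the pullback of $\beta$.

\paragraph{Descent.} The last remark shows that $F+W_\omega$ is symmetric. Conversely, take a symmetric theory and form $\omega_1=\mathcal E_A\theta^A\wedge d\tau\wedge d^dx$ from its Euler-Lagrange expressions. This form is invariant, and it differs from $d_V(\Lambda\,d\tau\wedge d^dx)$ by a $d_H$-exact form. Thus $d_V\omega_1$ is $d_H$-exact, and $(*)$ gives an invariant $\omega_2$ of type $(d,2)$ with $d_V\omega_1+d_H\omega_2=0$. Then $d_V\omega_2$ is $d_H$-closed, and we can repeat. We end with $\omega_{d+2}$ of type $(0,d+2)$, for which $(*)$ gives $d_V\omega_{d+2}=0$. The sum of the $\omega_s$ is closed and invariant, so by the first step
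\beq
\omega_1+\dots+\omega_{d+2}=\omega+d\beta
\eeq
with $\omega\in C$ closed and $\beta$ invariant. Applying $\mathrm{src}$ gives $\Lambda\simeq W_\omega+F$, where $F\in\cA$ is the pullback of $\beta$.

Finally, if $\omega=d\beta$ with $\beta\in C$, then $W_\omega$ is equivalent to the pullback of $\beta$, which is strictly invariant. Suppose in turn that $W_\omega\simeq F\in\cA$. Then $\omega-d(F\,d\tau\wedge d^dx)$ is closed and invariant, and its $(d+1,1)$ part is $d_H$-exact. By $(*)$ we can remove that part by subtracting $d$ of an invariant form. The remaining component of lowest $s$ is $d_H$-closed and can be removed in the same way, and so on until nothing is left. So $\omega$ is $d$ of an invariant form, and by the first step it is exact in $C$. This proves theorem \ref{thm:class}.

\paragraph{The full symmetry.} The $n=2$ term of \eqref{eq:tor} can be found for any $I$. The map $m\otimes m'\mapsto m(-k)\,m'(k)$ identifies $H_0(M\otimes M)$ with $M$, and exchanging the two factors sends $k$ to $-k$. Hence $H_0(\wedge^2M)$ is the odd part of $M$. An odd $K$ is represented by $\omega=\rho_1\wedge\rho_K\wedge d^dx$, for which
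\beq
\label{eq:quad}
W_\omega=\tfrac12\big(T\,K(\partial)u-u\,K(\partial)T\big)\simeq-u\,K(\partial)T .
\eeq
For $I=0$, the module $\wedge^nM$ is a direct summand of the polynomial ring in $n$ momenta, which is free over the polynomials in their sum. All terms with $n>2$ then vanish. The general theory with the full symmetry is
\beq
\label{eq:general}
\Lambda\simeq F\big(\tau,\partial^Ju,\partial^J\psi_b\big)+\tfrac12\,u\,K(\partial)T
\eeq
with a unique odd polynomial $K$. Dividing by $u$ gives \eqref{eq:main}. In $d\geq2$, invariance under continuous rotations forces $K=0$.

\paragraph{Regular Lagrangians.} Suppose a symmetric $\cL$ is smooth for all values of the fields and their derivatives, as \eqref{eq:model} is. Its Euler-Lagrange expressions $E_A$ are scalars, because the symmetries have unit Jacobian. So
\beq
\cL\simeq\int_0^1 ds\;\phi_A\,E_A[s\phi]
\eeq
is strictly invariant, for any $I$. On each of the regions $\pm\dot\phi_1>0$, whose union is dense, it is a function of \eqref{eq:y}. Wess-Zumino terms are thus necessarily singular where the clock stops, and cannot be found from a polynomial ansatz.

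\subsection{N\oe ther Charges}

Varying $T$ in \eqref{eq:general} gives the local conservation of energy,
\beq
\partial_\tau\cH=0,\qquad \cH=-\frac{\delta F}{\delta u}-K(\partial)T ,
\eeq
where $\delta/\delta u$ is the Euler-Lagrange derivative with $u$ regarded as a field. There are two cases.

\paragraph{Without Wess-Zumino term.} For $K=0$ we write $\cH=E(x)$. This relation and the $\psi_b$ equations are the Euler-Lagrange equations of
\beq
F+E(x)\,u
\eeq
for independent fields $u$ and $\psi_b$. Time is recovered from $t=c(x)+\int u\,d\tau$. As $F$ is arbitrary, the solutions modulo \eqref{eq:sym} are those of an ordinary local field theory coupled to a static source.

In particular the symmetry does not limit what can propagate. Given any local Lagrangian $\Lambda_0(\partial^J\psi_b)$, take $F=1/(2u)+\Lambda_0$. Then $\cH=\frac12\dot\phi_1^2$, and the general solution is
\beq
\phi_1=\sqrt{2E(x)}\,\big(t-c(x)\big),\qquad \phi_b=\psi_b(\phi_1,x),
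\eeq
with $\psi_b$ any solution of $\Lambda_0$. For a free massless scalar this gives
\beq
\cL=\frac12\dot\phi_1^2+\frac{\dot\phi_2^2-\chi_i\chi_i}{2\dot\phi_1}.
\eeq
This theory is exactly solvable and carries waves in every dimension. Its energy density is positive for all gradients, whereas that of \eqref{eq:model} with $g<0$ is guaranteed to be positive only under a bound on the gradients \cite{Ecker}.

\paragraph{With Wess-Zumino term.} For $K\neq0$, a shift by $c'$ changes $\cH$ by $-K(\partial)c'$. The energy density is then not bounded below. The charges $Q_c=\int d^dx\,c\,\cH$, with $c$ of compact support, acquire a central extension,
\beq
\delta_{c'}Q_c=-\int d^dx\;c\,K(\partial)c' .
\eeq

This possibility matters for a single scalar. The symmetric first order theories $\cL(\phi,\dot\phi,\partial_i\phi)$ are exactly
\beq
\label{eq:single}
\cL\simeq f(\phi,\dot\phi)+\kappa^i\,\frac{\partial_i\phi}{\dot\phi}
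\eeq
with constant $\kappa^i$. To see this, note that the Euler-Lagrange expression of $\Lambda(\tau,u,\partial_iT)$ must lie in $\cA$. It is free of $\partial_i\partial_jT$ only if $\Lambda=B^0(\tau,u)+B^i(\tau,u)\,\partial_iT$. The coefficient of $\partial_iT$ in it is then minus the total $\tau$ derivative of $\partial B^i/\partial u$. So $B^i=-\kappa^iu+b^i(\tau)$, and $b^i(\tau)\,\partial_iT$ is a total derivative.

For $\kappa=0$ nothing propagates, in agreement with \cite{Bruce}. For $\kappa\neq0$ take $d=1$ and $f=1/(2\dot\phi)$. Then $\Lambda=\frac12u^2-\kappa u\,\partial_xT$, which is the chiral boson of \cite{FJ} with space and time interchanged. Its equation is $\partial_\tau u=2\kappa\,\partial_xu$, with the exact traveling waves
\beq
t=\phi+h(x+2\kappa\phi)+c(x),\qquad 1+2\kappa h'>0 .
\eeq
So a single first order scalar with the symmetry \eqref{eq:sym} can propagate.\footnote{The no-go theorem of \cite{Bruce} concerns strictly invariant Lagrangians, and rests on the vanishing of the flux $\dot\phi\,\partial\cL/\partial(\partial_i\phi)$. In \eqref{eq:single} this flux is the constant $\kappa^i$.}

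\subsection{Transport}

What are the solutions of \eqref{eq:model} itself? The answer is geometric and does not need a clock. Regard a configuration as a map $(t,x)\mapsto(\phi_1,\phi_2,x)$ into $\R^{d+2}$, with metric
\beq
G=d\phi_1^2+d\phi_2^2+g^{-1}dx^idx^i ,
\eeq
and let $\gamma$ be the induced metric. Up to sign, the maximal minors of the Jacobian of this map are $\dot\phi_1$, $\dot\phi_2$ and the $\chi_i$. The Cauchy-Binet formula gives
\beq
\label{eq:Q}
Q\equiv\dot\phi_1^2+\dot\phi_2^2+g\,\chi_i\chi_i=g^d\det\gamma,\qquad \cL=\tfrac12Q-V,\qquad\cH=\tfrac12Q+V .
\eeq
The model is therefore a Schild action \cite{Schild} for a brane of codimension one. The shifts \eqref{eq:sym} are the volume preserving reparametrizations which fix $x$.\footnote{The equivalence of Schild and Nambu-Goto actions is well known, see \cite{HKL} for a recent general treatment. Here the $x^i$ are not varied, and so the integration constant of that equivalence becomes a function $E(x)$. The argument below is a version of Jacobi's principle.}

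\begin{theorem}
\label{thm:min}
Fix $E(x)$ and let $w=\sqrt{2|E(x)-V(\phi)|}$. Every solution of \eqref{eq:model} with $\cH=E$ and $Q\neq0$ sweeps out a hypersurface of zero mean curvature for the metric $w^{2/(d+1)}G$. Conversely, take such a hypersurface on which the $dx^i$ are independent and $(E-V)\,g^d\det\gamma>0$. Locally it comes from a solution with $\cH=E$, which is unique up to $t\rightarrow\pm t+c(x)$.
\end{theorem}

To see this, note that when $Q$ and $E-V$ have the same sign $\pm$,
\beq
\pm(\cL+E)=w\sqrt{|Q|}+\tfrac12\Big(\sqrt{|Q|}-w\Big)^2 .
\eeq
The condition $\cH=E$ says $\sqrt{|Q|}=w$, and then the square has vanishing first variation. A configuration with $\cH=E$ thus solves the equations of motion exactly when it extremizes $\int w\sqrt{|Q|}$. Up to a constant factor this is the area in the stated metric. Varying only $\phi_A$ is no restriction, since any variation of $x^i$ can be undone by a reparametrization. For the converse, complete the $x^i$ by a coordinate $r$, and let $Q_r$ be \eqref{eq:Q} with $r$ in place of $t$. Since $Q=Q_r\dot r^2$, the condition $\cH=E$ is equivalent to
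\beq
\label{eq:time}
t=c(x)\pm\int dr\,\frac{\sqrt{|Q_r|}}{w}.
\eeq
This proves theorem \ref{thm:min}. For the rest of this section we set $V=0$.

\paragraph{Positive coupling.} For $g>0$, which includes the model of \cite{Baig}, localized disturbances cannot be evolved at all.

\begin{theorem}
Let $g>0$, and consider a smooth solution on $[0,\epsilon)\times\R^d$ with $\cH>0$. If $\phi_2$ and $\dot\phi_2$ vanish at $t=0$ on some ball, then $\phi_2$ vanishes identically.
\end{theorem}

Indeed, varying the determinant in \eqref{eq:Q} gives $\partial_\mu(Q\gamma^{\mu\nu}\partial_\nu\phi_2)=0$, and $\gamma$ is positive definite. On the given solution this is a linear elliptic equation for $\phi_2$ with smooth coefficients. Near the center of the ball, extend the coefficients smoothly to $t<0$ and extend $\phi_2$ by zero. The extension is a weak, and hence smooth, solution which vanishes on an open set. By unique continuation for second order elliptic equations \cite{Aronszajn} it vanishes on its whole connected domain.

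In particular, take the clock data $\phi_1=0$, $\dot\phi_1=1$ together with any nonzero smooth data of compact support for $\phi_2$. These have no smooth solution on any time interval, however small they are.

\paragraph{Negative coupling in one dimension.} For $g<0$ we rescale $x$ to set $g=-1$. Take $d=1$ and a constant positive energy density, which a rescaling of $t$ brings to $E=\frac12$. Locally the general solution is, up to constant shifts of $\phi_A$,
\beq
\label{eq:exact}
\begin{aligned}
\phi_1+i\phi_2&=\int_0^{r+x/2}e^{i\alpha(s)}ds+\int_0^{r-x/2}e^{i\beta(s)}ds,\\
t&=c(x)+\int_0^r ds\,\Big[1+\cos\big(\alpha(s+x/2)-\beta(s-x/2)\big)\Big],
\end{aligned}
\eeq
with arbitrary real functions $\alpha$, $\beta$ and $c$, wherever the square bracket is nonzero.

This follows by the standard solution of the string equations \cite{BC}. The surface is Lorentzian, and in null coordinates $s^\pm$ vanishing mean curvature means that the embedding is a sum of two null curves. A null vector of $G$ has a nonzero $x$ component, so we may normalize the two tangents to $(e^{i\alpha},1)$ and $(e^{i\beta},-1)$. Then $s^\pm=r\pm x/2$ and $\sqrt{Q_r}=1+\cos(\alpha-\beta)$. Now \eqref{eq:time} gives \eqref{eq:exact}, the sign being absorbed by $s^\pm\rightarrow-s^\mp$.

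On these solutions
\beq
\dot\phi_1^2+\dot\phi_2^2=\frac{2}{1+\cos(\alpha-\beta)} .
\eeq
If $\sup|\alpha|+\sup|\beta|<\pi$, then $r\mapsto t$ is a diffeomorphism of $\R$ for each $x$. We obtain a global smooth solution describing colliding waves of finite amplitude. The bound is sharp. Take $c=0$ and let $\alpha=-\beta\geq0$ be a bump supported in $[1,2]$ with maximum $\pi/2$. For $r<1$ at most one of $\alpha(s^+)$, $\beta(s^-)$ is nonzero, so the solution is smooth for $t<1$. At $x=0$ the velocity nevertheless diverges before $t=4$, although $\cH=\frac12$ throughout. Positivity of the energy density does not by itself prevent singularities.

\paragraph{Negative coupling in three or more dimensions.} Every positive energy profile has a clock solution $\phi_1=w(x)\,t$, $\phi_2=0$, with $w=\sqrt{2E}$. These solutions are nonlinearly stable, and the profile need not be close to a constant.

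\begin{theorem}
\label{thm:stab}
Let $g=-1$ and $d\geq3$. Let $E>0$ be smooth and constant outside a compact set, and let $f_0,f_1\in C_c^\infty(\R^d)$. For small $\epsilon>0$ there is a smooth solution on all of $\R^{d+1}$ with $\cH=E$, $\dot\phi_1>0$, and
\beq
\phi_1=0,\qquad\phi_2=\epsilon f_0,\qquad\dot\phi_2=\epsilon f_1\,\dot\phi_1\qquad\text{at }t=0 .
\eeq
It obeys $|\phi_2|+|\dot\phi_1-w|\leq C\epsilon\,(1+|t|)^{-2/3}$.
\end{theorem}

The condition on $\phi_1$ serves to fix the symmetry \eqref{eq:sym}. To prove the theorem we use clock variables and raise indices with $\eta=\mathrm{diag}(1,-1,\dots,-1)$. With $q=1+\partial_\mu\psi\,\partial^\mu\psi$, theorem \ref{thm:min} gives $u=\sqrt q/w$ and
\beq
\label{eq:div}
\partial_\mu\big(w\,q^{-1/2}\partial^\mu\psi\big)=0 ,
\eeq
or equivalently
\beq
\label{eq:wave}
\partial_\tau^2\psi-\frac1w\nabla\cdot(w\nabla\psi)=\cN,\qquad \cN=q^{-1}\,\partial^\mu\psi\,\partial^\nu\psi\,\partial_\mu\partial_\nu\psi .
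\eeq
The data are $(\psi,\partial_\tau\psi)=\epsilon(f_0,f_1)$. This quasilinear wave equation has a local smooth solution of compact spatial support. It continues as long as $\partial\psi$ stays small and $\psi$ stays bounded in $C^2$ \cite{Hormander}. We control it by combining decay and energy estimates, in the manner of \cite{KP}.

We start with the linear part of \eqref{eq:wave}. Acting on $\sqrt w\,\psi$, its spatial operator is
\beq
-\nabla^2+\frac{\nabla^2\sqrt w}{\sqrt w}.
\eeq
This operator is nonnegative and has a potential in $C_c^\infty$, so it has no nonzero eigenvalues. A zero energy eigenfunction or resonance would give a solution of $\nabla\cdot(w\nabla\psi)=0$ which tends to zero at infinity, and the maximum principle excludes that. Yajima's theorem \cite{Yajima} states that for $d\geq3$ and a $C_c^\infty$ potential with no eigenvalue or resonance at zero, the wave operators and their adjoints are bounded on all Sobolev spaces $W^{k,p}$. In our case they are unitary and conjugate the operator to $-\nabla^2$, so free decay estimates carry over.

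At frequencies of size $\lambda$, the free propagator $e^{i\tau|\nabla|}$ maps $L^{6/5}$ to $L^6$ with norm at most $C\lambda^{2d/3}(1+\lambda|\tau|)^{-(d-1)/3}$. We sum over dyadic $\lambda$. For $d\geq3$ the sum converges at small $\lambda$ even with the extra factor $\lambda^{-1}$ from $\sin(\tau|\nabla|)/|\nabla|$. With $\langle\tau\rangle=1+|\tau|$, solutions of the linear equation therefore obey
\beq
\label{eq:decay}
\|\psi(\tau)\|_{W^{k+1,6}}+\|\partial_\tau\psi(\tau)\|_{W^{k,6}}\leq C\langle\tau\rangle^{-2/3}\,\|(\psi,\partial_\tau\psi)(0)\|_{W^{k+d+1,6/5}} .
\eeq

For the nonlinear problem let $|v|_{k,p}$ be the sum of the $L^p(\R^d)$ norms of all spacetime derivatives of $v$ of order at most $k$. Set
\beq
k=3d+4,\qquad m=4d+6,\qquad \ell(\tau)=\|\psi\|_{L^6}+|\partial\psi|_{k,6},\qquad h(\tau)=|\partial\psi|_{m,2}.
\eeq
By Sobolev embedding, $\ell$ bounds $\psi$ and $k-d$ derivatives of $\partial\psi$ pointwise. If at most $m+1$ derivatives are distributed over several factors of $\partial\psi$, all factors but one receive at most $k-d$. As $\cN$ is at least cubic, H\"older's inequality with $\frac56=\frac16+\frac16+\frac12$ gives, for small $\ell$,
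\beq
\label{eq:N}
|\cN|_{m-1,6/5}+|\cN|_{m-1,2}\leq C\ell^2h,\qquad |\cN|_{k-1,6}\leq C\ell^3 .
\eeq
We insert \eqref{eq:decay} into Duhamel's formula, noting that $k+d+1=m-1$, and use \eqref{eq:wave} to express higher $\tau$ derivatives. For $\tau\geq0$ we get
\beq
\label{eq:low}
\ell(\tau)\leq C\epsilon\langle\tau\rangle^{-2/3}+C\int_0^\tau ds\,\langle\tau-s\rangle^{-2/3}\,\ell(s)^2h(s)+C\ell(\tau)^3 .
\eeq

To bound $h$ we differentiate \eqref{eq:div} only in $\tau$, which leaves $w$ untouched. For $v=\partial_\tau^j\psi$ with $0\leq j\leq m$ this gives
\beq
\partial_\mu(w\,a^{\mu\nu}\partial_\nu v)=\mathcal R_j .
\eeq
For $j=0$ we have $a^{\mu\nu}=q^{-1/2}\eta^{\mu\nu}$ and $\mathcal R_0=0$. For $j\geq1$ we have $a^{\mu\nu}=q^{-1/2}\eta^{\mu\nu}-q^{-3/2}\partial^\mu\psi\,\partial^\nu\psi$. The remainder $\mathcal R_j$ is at least cubic in $\partial\psi$, with at most $j$ derivatives on each factor and at most $j+1$ in total. So $\|\mathcal R_j\|_{L^2}\leq C\ell^2h$. The energies
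\beq
e_j=\int d^dx\;w\,\big(a^{00}(\partial_\tau v)^2-a^{il}\partial_iv\,\partial_lv\big)
\eeq
are comparable to $\|\partial v\|_{L^2}^2$ and satisfy
\beq
\frac{de_j}{d\tau}=\int d^dx\,\big(2\mathcal R_j\,\partial_\tau v-w\,(\partial_\tau a^{\mu\nu})\,\partial_\mu v\,\partial_\nu v\big)\leq C\ell^2h^2 .
\eeq
They control all terms in $h$ with at most one spatial derivative of $\psi$. The others follow by induction on the number of spatial derivatives. Indeed, the $L^2$ norm of a Hessian equals that of the Laplacian, and $\nabla^2\psi=\partial_\tau^2\psi-\nabla\ln w\cdot\nabla\psi-\cN$. With \eqref{eq:N} this gives $h\leq C(\sum_je_j)^{1/2}+C\ell^2h$. For small $\ell$, Gr\"onwall's inequality then yields
\beq
\label{eq:high}
h(\tau)\leq C\epsilon\,\exp\Big(C\int_0^\tau ds\,\ell(s)^2\Big).
\eeq

Now suppose $\ell\leq B\epsilon\langle\tau\rangle^{-2/3}$ on some interval starting at zero, with $B\epsilon$ small. Since $\langle\tau\rangle^{-4/3}$ is integrable, \eqref{eq:high} gives $h\leq C\epsilon$. Then \eqref{eq:low} gives $\ell\leq C\epsilon\,(1+B^2\epsilon^2+B^3\epsilon^2)\langle\tau\rangle^{-2/3}$, with $C$ independent of $B$. Choosing $B$ large and then $\epsilon$ small improves the assumed bound by a factor of two. By continuity the bound holds, and the solution exists, for all $\tau\geq0$. The same applies to $\tau\leq0$. Finally $u=\sqrt q/w$ is bounded above and away from zero. So $t=\int_0^\tau u\,d\tau'$ is a global change of coordinates with $|t|$ comparable to $|\tau|$, and $\dot\phi_1=w/\sqrt q$. This proves theorem \ref{thm:stab}.

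Together with \eqref{eq:exact}, this supplies the nonperturbative solutions of positive energy density asked for in \cite{Ecker}.

\section{Generalizations}

So far we have evaluated theorem \ref{thm:class} only for the full symmetry, and have stayed in the continuum. We now drop each of these restrictions in turn.

\subsection{Reduced Symmetry}

\paragraph{Energy conserved along lines.} Take $d=2$, with coordinates $(x,y)$, and $c=c_x(x)+c_y(y)$. By \eqref{eq:y} the only new invariants are
\beq
\partial_x\partial_yT=-\frac{\dot\phi^2\,\partial_x\partial_y\phi-\dot\phi\,\partial_x\phi\,\partial_y\dot\phi-\dot\phi\,\partial_y\phi\,\partial_x\dot\phi+\ddot\phi\,\partial_x\phi\,\partial_y\phi}{\dot\phi^3},\qquad\phi=\phi_1,
\eeq
and its derivatives. For instance, the Lagrangian of \cite{SS}, $\Lambda=\frac12u^2-\frac12(\partial_x\partial_yT)^2$, becomes a nonlinear theory of $\phi$ with this spacetime symmetry. It is exactly solvable, and all its frequencies $\pm k_xk_y$ are real. This is to be compared with the model proposed in \cite{Baig}, for which a possible instability was noted there.

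The Wess-Zumino terms are spanned by \eqref{eq:quad}, with $K$ an odd power of $\partial_x$ or of $\partial_y$, by the cubic terms
\beq
\label{eq:cubic}
W_{pqr}=\partial_x^pT\,\big(\partial_x^qu\;\partial_x^r\partial_yT-\partial_x^ru\;\partial_x^q\partial_yT\big),\qquad p,q,r\geq1,
\eeq
and by the images of the latter under $x\leftrightarrow y$. Modulo strictly invariant terms and total derivatives, the only relations are antisymmetry in $p,q,r$ and
\beq
\label{eq:rel}
W_{p+1,q,r}+W_{p,q+1,r}+W_{p,q,r+1}\simeq0 .
\eeq

To see this we compute the $n=3$ and $n=4$ terms of \eqref{eq:tor}. Let $M_x=k_x\R[k_x]$, $M_y=k_y\R[k_y]$ and $M_+=M_x\oplus M_y$. This is a submodule of $M$ with quotient $\R$, so there are exact sequences
\beq
0\rightarrow\wedge^nM_+\rightarrow\wedge^nM\rightarrow\wedge^{n-1}M_+\rightarrow0 .
\eeq
The module $\wedge^nM_+$ is the sum of the $\wedge^jM_x\otimes\wedge^{n-j}M_y$. For $j\geq1$, $\wedge^jM_x$ is free over $\R[k_x]$ and annihilated by $k_y$, and likewise with $x$ and $y$ exchanged. The mixed summands are thus free over $R$. For $n\geq1$ we find
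\beq
H_2(\wedge^nM_+)=0,\qquad H_1(\wedge^nM_+)=\frac{\wedge^nM_x}{k_x(\wedge^nM_x)}\oplus\frac{\wedge^nM_y}{k_y(\wedge^nM_y)} .
\eeq
The long exact sequence gives $H_2(\wedge^4M)=0$, so there are no quartic terms. For $n=3$ it gives
\beq
0\rightarrow H_1(\wedge^3M_+)\rightarrow H_1(\wedge^3M)\rightarrow H_1(\wedge^2M_+)\rightarrow H_0(\wedge^3M_+).
\eeq
The last map lifts $\xi\in\wedge^2M_x$ to $1\wedge\xi$ and applies $k_y$. The result is the class of $k_y\wedge\xi$ in $H_0(M_y\otimes\wedge^2M_x)$, which vanishes only if $\xi\in k_x(\wedge^2M_x)$. The classes from $\wedge^2M_y$ map in the same way into a different summand. So the last map is injective, and $H_1(\wedge^3M)=H_1(\wedge^3M_+)$. The $x$ classes are represented by $dz_{k_x^p}\wedge dz_{k_x^q}\wedge dz_{k_x^r}\wedge dx$. They give \eqref{eq:cubic}, and the quotient by $k_x$ gives \eqref{eq:rel}.

\paragraph{Conserved energy dipole.} For linear $c$, the Carrollian case, the new invariants are all $\partial_i\partial_jT$ and their derivatives. The number of independent Wess-Zumino terms, with no rotational symmetry imposed, is
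\beq
\binom{2d}{d+1}-\binom{2d}{d+3},
\eeq
that is, $1$, $4$ and $14$ for $d=1,2,3$.

Here $C$ is the cochain complex of the Heisenberg algebra, whose cohomology is known \cite{Santharoubane}. The $2d$ forms $dx^i$ and $\rho_{k_i}$ are closed, and $d\rho_1=\Omega=dx^i\wedge\rho_{k_i}$ is a symplectic form built from them. A $(d+2)$-form $\rho_1\wedge\mu+\mu'$ is closed when $\Omega\wedge\mu=0$. By the Lefschetz theorem, wedging with $\Omega$ is surjective from degree $p$ to $p+2$ for $p\geq d-1$. So the exact forms are precisely the $\mu'$, and the kernel of $\Omega\wedge$ in degree $d+1$ has the stated dimension.

\subsection{Lattice Realizations}

Can \eqref{eq:sym} survive on a lattice with interactions between sites, as suggested in \cite{Baig}? The answer depends on which time is used to define locality.

Consider first a finite lattice, and a Lagrangian which depends on the site variables and finitely many of their derivatives at a common time $t$. If the action is invariant under $\phi_{A,n}(t)\rightarrow\phi_{A,n}(t-c_n)$ for independent $c_n$, then the sites decouple.

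To see this, let $\partial_t^{(m)}$ be the part of the total time derivative which acts on the variables at site $m$. Invariance says that $\partial_t^{(m)}L$ is a total derivative. For $n\neq m$, the operator $\partial_t^{(m)}$ commutes with the Euler-Lagrange operators at site $n$, and so it annihilates the equations of motion at $n$. Suppose one of these equations depended on site $m$, through derivatives of highest order $j$. Acting with $\partial_t^{(m)}$ would then produce a nonzero term linear in the derivatives of order $j+1$. This is a contradiction, so the equations at site $n$ involve no other site.

The obstruction disappears if neighbors interact at equal readings of their clocks. Let each $\phi_{1,n}(t)$ be an increasing diffeomorphism of $\R$ with inverse $T_n(\tau)$, and put $\psi_n(\tau)=\phi_{2,n}(T_n(\tau))$. On a cubic lattice of spacing $a$ take
\beq
\label{eq:lattice}
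S=a^d\sum_n\int d\tau\left[\frac{1+(\psi_n')^2+g\,a^{-2}\sum_i(\psi_{n+\hat\imath}-\psi_n)^2}{2T_n'}-T_n'\,V(\tau,\psi_n)\right].
\eeq
A time translation at site $n$ shifts $T_n$ by a constant and leaves $\psi_n$ unchanged. It is therefore an exact symmetry, and each site has its own conserved energy. On smooth configurations the Lagrangian tends to \eqref{eq:modelclock} as $a\rightarrow0$. The sites do interact. For $V=0$, fluctuations of $\psi_n$ around $T_n=\tau$, $\psi_n=0$ have squared frequencies
\beq
-\frac{4g}{a^2}\sum_i\sin^2\frac{k_ia}{2},
\eeq
and so they propagate for $g<0$. Replacing spatial derivatives by differences in the same way discretizes every theory \eqref{eq:general} with $K=0$.

\section{Future Directions}

We have classified the scalar theories with spacetime subsystem symmetry in the presence of a clock, and have reduced the simplest one to a problem in geometry. Several questions are left open:

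\begin{itemize}

\item {\bf Stopped clocks:} Our classification determines every smooth invariant Lagrangian on a dense set. It does not give generators for those functions of \eqref{eq:y} which extend across $\dot\phi_1=0$. It also does not cover fields which are not scalars, such as gauge fields or the multiplier in magnetic Carrollian theories.

\item {\bf Low dimensions:} Our proof of theorem \ref{thm:stab} needs $d\geq3$, and \eqref{eq:exact} needs constant energy density. Stability in $d=2$, and integrability in $d=1$ for other profiles $E(x)$, are not settled here.

\item {\bf Quantization:} The action \eqref{eq:lattice} is a regulator which keeps the symmetry, at the price of being local in $\tau$ rather than in $t$. It remains to be seen whether it has a quantum continuum limit, and how the condition $T_n'>0$ should be treated.

\end{itemize}

\end{document}
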